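\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newenvironment{remark}{\begin{trivlist}\item[]{\bf Remark:} }{\end{trivlist}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\newcommand{\C}{\mathbf{C}}
\newcommand{\PP}{{\rm P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\g}{\mathfrak{g}}
\begin{document}

\title{Torelli theorems for multiplicity algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The multiplicity algebra of a very stable bundle on a curve is the ring of functions on its scheme of nilpotent Higgs fields. Hitchin showed, for rank 2 bundles in genus 2 and 3, that it can vary with the bundle. We prove that for every simple group and every curve of genus $g\ge 2$, the algebra of a general bundle determines both the curve and the adjoint bundle. The only exception is that of rank 2 bundles in genus 2, where the statement is false. For vector bundles of any rank $n\ge 3$ in genus $g\ge 7$, we show that the algebra of every very stable bundle determines the curve.
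\end{abstract}

\section{Introduction}
The Hamiltonians of the Hitchin system \cite{H1} restrict to homogeneous polynomials on the space of Higgs fields of a fixed bundle. When the bundle is very stable they are the relations of a finite-dimensional algebra. This is the {\it multiplicity algebra}, introduced by Hausel \cite{Ha} following his work with Hitchin \cite{HH}. We ask here how much of the bundle the algebra remembers.

The closest earlier work is Hitchin's, and concerns rank 2. In genus 2 and odd degree the algebra is constant \cite{H3}. In \cite{H4} he showed that it is not constant in genus 2 and even degree, nor on a certain two-dimensional family of bundles over a generic curve of genus 3.

We shall prove that the variation is as large as possible. Let $G$ be a simple group of adjoint type and $C$ any curve of genus $g\ge2$, excluding only $G=PGL(2)$ with $g=2$. Then {\it the algebra of a general $G$-bundle of any topological type determines the curve and the adjoint bundle of Lie algebras, among all very stable $G$-bundles on all curves} (Theorem \ref{main}). A vector bundle is thus recovered up to duality and tensoring with a line bundle. The excluded case is a true exception, and the word ``general'' cannot always be omitted. We do however obtain a result for all very stable vector bundles, with a bound on the genus independent of the rank: {\it in rank $n\ge3$ and genus $g\ge7$ the algebra always determines the curve} (Theorem \ref{every}).

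Beyond rank 2 the algebra does not directly give the Hitchin map, because each relation is known only modulo those of lower degree. It does give the Hamiltonians of top degree $d$ on the locus $Z$ where the others vanish, and hence a finite map $Z\to H^0(C,K^d)$. Each point of $C$ defines a component of this map which is critical in codimension three, where the Higgs field is subregular at that point. A second bundle with the same algebra would supply a second integrable system, and from it a polynomial vector field along this critical set. We show that such a vector field must vanish, which forces the two curves to coincide. The bundle is then read off from the equations of the critical set.

Singular Hitchin fibres were used to prove Torelli theorems for the whole moduli space of bundles by Hwang and Ramanan \cite{HR} and by Biswas, G\'omez and Mu\~noz \cite{BGM}, and for general groups by Fringuelli \cite{Fr}. The idea of finding the curve in $\PP(H^0(C,K^d)^*)$ comes from that setting, though we have only one cotangent space to work with. The critical loci of the integrable system are studied in \cite{H2}. Our last section starts from the observation in \cite{H4} that the bicanonical curve consists of quadrics of small rank.

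\section{The algebra}
\subsection{The relations}\label{relations}
Let $C$ be a smooth complex projective curve of genus $g\ge2$, and $G$ a simple adjoint group of dimension $m$ and rank $r$, with Lie algebra $\g$. Choose generators $p_1,\dots,p_r$ of the invariant polynomials, of degrees $d_1\le\dots\le d_r=d$. The top degree $d$ is the Coxeter number and occurs only once. For a principal $G$-bundle $P$ the $p_i$ give a map
$$h=(h_1,\dots,h_r):V=H^0(C,\ad P\otimes K)\longrightarrow B=\bigoplus_i H^0(C,K^{d_i}).$$
Here $\dim B=N=m(g-1)$. Choosing bases of the summands, we write $f_1,\dots,f_N$ for the scalar components of $h$, and $I$ for the ideal they generate.

The bundle is {\it very stable} if $h^{-1}(0)=\{0\}$. Then $h$ is finite. Since $\dim V=N+h^0(\ad P)$, it follows that $H^0(C,\ad P)=0$ and that the $f_j$ form a regular sequence. The multiplicity algebra is
$$A(P)=\C[V]/I.$$
It depends only on the bundle of Lie algebras $\ad P$. For a vector bundle $E$ of rank $n$ we take $G=PGL(n)$, so that $\ad P=\End_0E$ and $d=n$.

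Let $Z\subset V$ be the subscheme defined by the elements of $I$ of degree less than $d$, that is, by $h_1=\dots=h_{r-1}=0$. It has dimension
$$\nu=h^0(K^d)=(2d-1)(g-1),$$
and $h_r$ restricts to a finite map $c:Z\to H^0(C,K^d)$.

Suppose that $P'$ is a very stable $G$-bundle on a curve $C'$ and that $A(P)\cong A(P')$ as $\C$-algebras. Each algebra is isomorphic to its associated graded ring with respect to the maximal ideal. So there is a graded isomorphism, and this is induced by a linear isomorphism $V\cong V'$. In particular the genera agree. Identifying $V$ with $V'$ we have
\begin{equation}\label{same}
I=I',\qquad Z=Z',\qquad c'=\lambda\circ c
\end{equation}
for some linear isomorphism $\lambda:H^0(C,K^d)\to H^0(C',K'^d)$.

Until Section \ref{ranktwo} we assume that $(d,g)\ne(2,2)$. Then $\deg K^d\ge2g+2$, so every effective divisor of degree three imposes independent conditions on $H^0(C,K^d)$. Also $\nu\ge5$.

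\subsection{Subregular elements}
We need the following facts about $p=(p_1,\dots,p_r):\g\to\C^r$.
\begin{itemize}
\item[(a)] The derivative $dp$ is surjective exactly at the regular elements $\phi$, and there its kernel is $[\phi,\g]$. The non-regular elements have codimension three \cite{K2}.
\item[(b)] An element at which $p_1,\dots,p_{r-1}$ vanish and $p_r$ does not is regular semisimple. In a Cartan subalgebra it is an eigenvector of a Coxeter element, with eigenvalue $e^{2\pi i/d}$ \cite{K1}.
\item[(c)] The variety $Y$ of non-regular nilpotent elements is the closure of the subregular orbit and has codimension $r+2$. It is normal \cite{Br}, and hence Cohen--Macaulay \cite{Pa}. The Springer fibre has dimension one at a subregular element and at least two elsewhere on $Y$.
\item[(d)] The derivative $dp_r$ vanishes on $Y$, while $dp_1,\dots,dp_{r-1}$ are independent at a subregular element \cite[\S8]{Sl}.
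\end{itemize}
Near a subregular element, $\g$ is the product of the orbit with a Slodowy slice. By (d) the slice has coordinates $p_1,\dots,p_{r-1},z_1,z_2,z_3$, and these are local equations for $Y$. We take the $z_j$ to be weight vectors for the usual $\C^*$-action on the slice, which combines scalar multiplication with conjugation. Where $p_1=\dots=p_{r-1}=0$ we write $p_r=\kappa(z)$. The function $\kappa$ has no linear term, and we denote its quadratic part by $\kappa_2$.

We shall also use a consequence of (a).
\begin{itemize}
\item[(e)] Let $\phi\in\g[[t]]$, and suppose that $dp_\phi:\g[[t]]\to\C[[t]]^r$ has cokernel of length one. Then the nonzero elementary divisors of $\ad\phi$ are $1,\dots,1,t,t$, and so $t\ker dp_\phi\subset[\phi,\g[[t]]]$.
\end{itemize}
Indeed, use the Killing form to regard $\ad\phi$ as a skew form. Its exterior power of order $(m-r)/2$ and $dp_1\wedge\dots\wedge dp_r$ both represent the centralizer of $\phi$ on the regular set, so their ratio is a nonzero constant. Along our arc both therefore vanish to order one, and (e) follows from the normal form of a skew matrix over $\C[[t]]$.

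\section{The critical locus}
\subsection{Higgs bundles}
Fix a topological type, and let $\NN$ be the open set in the moduli space of stable $G$-bundles consisting of the very stable bundles without non-trivial automorphisms. It is smooth and irreducible of dimension $N$, and is non-empty by \cite{La,Gi}. A {\it general} bundle will mean one in a suitable non-empty Zariski open subset of $\NN$.

On the cotangent bundle $\pi:T^*\NN\to\NN$ the maps $h$ fit together to give the Hitchin map $H$, whose components $H_1,\dots,H_N$ Poisson commute. With a suitable sign convention their Hamiltonian vector fields $\xi_j$ satisfy
\begin{equation}\label{ham}
\langle w,\pi_*\xi_j\rangle=df_j(w),\qquad w\in V=T_P^*\NN.
\end{equation}
These statements, and the next lemma, apply equally to the local universal deformation of any very stable bundle.

The tangent space at $(P,\Phi)$ is the first hypercohomology of $\ad\Phi:\ad P\to\ad P\otimes K$. If $\mathcal K$ and $\mathcal Q$ are the kernel and cokernel sheaves, there is an exact sequence
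$$0\to H^1(C,\mathcal K)\to\mathbb H^1\to H^0(C,\mathcal Q)\to0.$$
The map to $H^0(C,\mathcal Q)$ records the variation of $\Phi$ up to local conjugation, and $dH$ is its composition with $dp$. The $\xi_j$ lie in $H^1(C,\mathcal K)$. By (a), $dp:\mathcal Q\to\bigoplus K^{d_i}$ is an isomorphism wherever $\Phi$ is regular. This gives the following.

\begin{lem}\label{local}
Let $\Phi$ be regular outside a finite set, and let $\dot b\in B$. Suppose that at each point of this set we are given a local variation $\dot\Phi$ with $dp(\dot\Phi)=\dot b$. Then there is a tangent vector with image $\dot b$ under $dH$ which induces these variations up to conjugation. In particular $dH$ is surjective if $\Phi$ is everywhere regular.
\end{lem}

Now take a nonzero $c\in H^0(C,K^d)$. By (b), a Higgs field with invariants $(0,\dots,0,c)$ is regular semisimple away from the zeros of $c$, and it is nilpotent at those zeros. We use Ng\^o's description of the stack of these Higgs bundles \cite[\S4.15]{Ngo}; see \cite[\S4.3]{BC} and \cite[Theorem 2.12]{Fr} for the present setting. The stack $\mathcal P$ of torsors under the regular centralizer acts on it, and has dimension $\sum(2d_i-1)(g-1)=N$. At each zero $y$ of $c$ there is an affine Springer fibre $M_y$ with a local symmetry group $\mathcal P_y$. The product formula says that the stack is homeomorphic to the quotient of $\mathcal P\times\prod M_y$ by $\prod\mathcal P_y$.

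\begin{lem}\label{fibre}
Let $c\neq0$. In $H^{-1}(0,\dots,0,c)$, the Higgs fields which are not everywhere regular form a set of dimension at most $N-1$. Those which are non-regular at two points, or neither regular nor subregular at some point, form a set of dimension at most $N-2$.
\end{lem}
\begin{proof}
By \cite[\S4]{KL}, the analogue of $M_y$ in the affine flag variety has dimension $\dim M_y=\dim\mathcal P_y$. Its fibre over a point of $M_y$ is the Springer fibre of $\Phi(y)$. So the subset of $M_y$ where that Springer fibre has dimension at least $s$ has dimension at most $\dim\mathcal P_y-s$. Now apply (c) and the product formula.
\end{proof}

\subsection{The subregular locus}\label{locus}
Fix $x\in C$, and let $S_x\subset Z$ be the subscheme where $\Phi(x)\in Y$. It is cut out in $Y\times V$ by the $m$ linear equations $\phi=\Phi(x)$ together with $N-\nu-(r-1)$ others. This is because $r-1$ of the $N-\nu$ equations of $Z$, namely $p_i(\Phi(x))=0$, hold automatically. Every component of $S_x$ therefore has dimension at least $\nu-3$.

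As $P$ varies we obtain a subscheme $\cS\subset T^*\NN$, whose components have dimension at least $N+\nu-3$ for the same reason. By (d), $c$ maps $\cS$ into
$$\Lambda=H^0(C,K^d(-2x)),\qquad\dim\Lambda=\nu-2.$$
Let $\Lambda_0=H^0(C,K^d(-3x))$, the kernel of a nonzero form $\epsilon\in\Lambda^*$. Let $\cS^\circ\subset\cS$ be the open set where $c\notin\Lambda_0$, the value $\Phi(x)$ is subregular, and $\Phi$ is regular elsewhere.

\begin{prp}\label{smooth}
The scheme $\cS$ has pure dimension $N+\nu-3$, and $\cS^\circ$ is smooth and dense. The map $c:\cS^\circ\to\Lambda$ is a submersion, and the $\xi_j$ span the tangent spaces to its fibres.
\end{prp}
\begin{proof}
The fibre of $\cS$ over $c=0$ is the zero section, of dimension $N$. The other fibres are bounded by Lemma \ref{fibre}. Since $\nu\ge5$ we get $\dim\cS\le N+\nu-3$ and $\dim(\cS\setminus\cS^\circ)\le N+\nu-4$.

At a point of $\cS^\circ$, take a local coordinate $t$ at $x$. The Higgs field gives an arc $z(t)$ with $z(0)=0$ and $\kappa(z(t))=c(t)$. As $dc/dt$ has a simple zero, the functions $\partial_j\kappa(z(t))$ generate the ideal $(t)$. A local variation of $\Phi$ satisfies
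$$\dot p_r=\sum_{i<r}a_i(t)\dot p_i+\sum_j\partial_j\kappa(z(t))\dot z_j,\qquad a_i(0)=0,$$
and the functions $\dot p_i,\dot z_j$ on the right are arbitrary.

By Lemma \ref{local}, the image of $dH$ is thus the hyperplane $\dot c(x)=0$. Moreover $\dot h_1,\dots,\dot h_{r-1}$ and $\dot z(0)$ can be prescribed arbitrarily, and doing so fixes the 1-jet of $\dot c$ at $x$ and leaves $\dot c$ otherwise free. So the local equations of $\cS$ have independent derivatives, and $dc$ maps its tangent space onto $\Lambda$ with a kernel of dimension $N-1$. The $\xi_j$ lie in this kernel, since they change $\Phi$ only by local conjugation. They span it because $dH$ has rank $N-1$.
\end{proof}

We shall need some control in codimension one as well.

\begin{lem}\label{lift}
Let $\tilde\cS$ be the normalization of $\cS$. Outside a closed subset of codimension at least two, every $a\in\Lambda_0$ lifts locally to a holomorphic vector field $\eta_a$ on $\tilde\cS$ with $dc(\eta_a)=a$.
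\end{lem}
\begin{proof}
This is clear on $\cS^\circ$. Let $\mathcal D$ be one of the finitely many prime divisors in the complement, and work at a general point of $\mathcal D$.

If $c(\mathcal D)\not\subset\Lambda_0$, the general fibre of $c$ on $\mathcal D$ has dimension at most $N-2$ by Lemma \ref{fibre}. So $\mathcal D$ dominates $\Lambda$, and $c$ is a submersion at our point.

If $c(\mathcal D)\subset\Lambda_0$, the bound is $N-1$ and $\mathcal D$ dominates $\Lambda_0$. Write $\epsilon(c)=u^k$, where $u$ is a local equation of $\mathcal D$, and complete $\epsilon$ to a system of linear coordinates on $\Lambda$. The other coordinates of $c$, together with $u$, form part of a coordinate system on $\tilde\cS$. The coordinate vector fields provide the lifts.
\end{proof}

\subsection{Irreducibility}
The next result prevents the dimension of $S_x$ from jumping at special points of the curve.

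\begin{prp}\label{irred}
The scheme $\cS$ is irreducible.
\end{prp}
\begin{proof}
By Lemma \ref{fibre} each component dominates $\Lambda$, and each is invariant under scalar multiplication. Fix a general $c\in\Lambda$; it has a simple zero. It is enough to show that any two points of $\cS^\circ$ over $c$ lie on the same component.

Consider first their formal arcs at $x$. After conjugation into the slice they have the form $z=t\zeta(t)$, where $t^{-2}\kappa(t\zeta)=t^{-2}c(t)$. To each finite order, the solutions of this equation form a tower of affine bundles over a smooth quadric $\kappa_2(\zeta(0))={\rm const}\ne0$. The quadric is connected unless $\kappa_2$ is the square of a linear form. In that case multiplying $\Phi$ by $e^{2\pi i/d}$ changes the sign of the linear form. So we may assume that our two arcs belong to the same connected family.

A tangent vector to this family lies in $t\ker dp$. By (e) the family is everywhere tangent to the orbits of $G(\C[t]/t^k)$, and these orbits have constant dimension along it. It therefore lies in a single orbit \cite[Lemma 3.1]{Ma}. The two arcs are conjugate to every order, and hence under $G[[t]]$. At the other points of $C$ the Higgs fields are regular with the same invariants, and so are locally conjugate there too. By the product formula, the two Higgs bundles lie in one orbit of $\mathcal P$.

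The group $\pi_0(\mathcal P)$ is a quotient of the coinvariants of the coweight lattice under the monodromy of the cameral cover \cite[\S4.10]{Ngo}. By (b), the monodromy around a simple zero of $c$ is a Coxeter element $w$, so
$$|\pi_0(\mathcal P)|\le\det(1-w)=|\pi_1(G)|.$$
On the other hand $\mathcal P$ changes the topological type through a homomorphism $\pi_0(\mathcal P)\to\pi_1(G)$. This is surjective, since at a regular semisimple point we can make a Hecke modification by any coweight. It is therefore an isomorphism. Our two Higgs bundles have the same type, so they lie in one orbit of the identity component. That orbit meets $T^*\NN$ in an irreducible subset of the smooth scheme $\cS^\circ$.
\end{proof}

\begin{corollary}\label{allx}
For general $P$, the scheme $S_x$ has dimension $\nu-3$ for every $x\in C$.
\end{corollary}
\begin{proof}
The pairs $(P,x)$ where the dimension is larger form a closed set. For fixed $x$, the irreducible scheme $\cS$ maps onto $\NN$, so the fibre dimension jumps only in codimension at least two. The closed set therefore has dimension at most $N-1$ and does not dominate $\NN$.
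\end{proof}

\section{The kernel of the derivative}
We keep $x$ fixed and take $P$ general. By generic smoothness and dimension counting, $S_x\cap\cS^\circ$ is smooth and dense in $S_x$, and $\pi:\cS^\circ\to\NN$ is a submersion along it. Moreover the fibre of $\tilde\cS$ over $P$ is the normalization of $S_x$, and it meets the exceptional set of Lemma \ref{lift} in codimension at least two.

Let $\Phi\in S_x\cap\cS^\circ$ and let $w\in\ker dh_\Phi\subset V$. By (\ref{ham}), the covector $\pi^*w$ on $\cS^\circ$ annihilates the $\xi_j$. Proposition \ref{smooth} then gives a unique $\beta\in\Lambda^*$ such that
\begin{equation}\label{beta}
\pi^*w=\beta\circ dc.
\end{equation}
The map $w\mapsto\beta$ is injective because $\pi$ is a submersion, and $\beta$ annihilates $dc(T_\Phi S_x)$. Since $c$ is finite on $S_x$, the latter space is a hyperplane in $\Lambda$ at a general point of each component. There $\ker dh_\Phi$ has dimension at most one. By (d), the function $\Phi\mapsto h_r(\Phi)(x)$ is critical along $S_x$, so we have proved the following.

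\begin{lem}\label{corank}
At a general point of each component of $S_x$, the image of $dh:V\to B$ is the hyperplane $\dot c(x)=0$.
\end{lem}

Next we let the kernel vector depend polynomially on $\Phi$.

\begin{lem}\label{hartogs}
Let $S$ be a component of $S_x$, and $X:V\to V$ a homogeneous polynomial map of degree $k\le d$ such that $dh_\Phi(X(\Phi))=0$ on $S$. If $X$ is not identically zero on $S$, then $k=d$ and $c(S)$ is a hyperplane in $\Lambda$.
\end{lem}
\begin{proof}
Taking $w=X(\Phi)$ in (\ref{beta}) gives a nonzero function $\beta:S\cap\cS^\circ\to\Lambda^*$, homogeneous of degree $k-d$. For $a\in\Lambda_0$ we have $\beta(a)=\langle X,\pi_*\eta_a\rangle$. By Lemma \ref{lift} this is regular in codimension one on the normalization of the cone $S$, and hence regular on all of it. Its degree is not positive, so it is constant.

Thus $\beta=\beta_0+F\epsilon$, where $\beta_0$ is constant and $F$ is a function. Now $\beta$ annihilates $dc(T_\Phi S)$, which contains $c(\Phi)$ by homogeneity. So on $S$ we have
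$$\beta_0(c)+F\epsilon(c)=0,\qquad \beta_0(dc)+F\epsilon(dc)=0.$$
These give $\epsilon(c)\,dF=0$, and so $F$ is constant too. Hence $\beta$ is a nonzero constant, $k=d$, and $c(S)\subset\ker\beta$. Equality holds because $c(S)$ is closed of dimension $\nu-3$.
\end{proof}

It remains to exclude hyperplanes, and we do this by varying the bundle.

\begin{prp}\label{key}
For general $P$, a homogeneous polynomial map $X:V\to V$ of degree $d$ with $dh_\Phi(X(\Phi))=0$ on $S_x$ vanishes at every point of $S_x$.
\end{prp}
\begin{proof}
Otherwise, by Lemma \ref{hartogs}, for general $P$ some component of $S_x$ maps onto a hyperplane. These components sweep out a dense constructible subset of $\cS$. Near a general point of $\cS$ the hyperplane is $dc(T_\Phi S_x)$, which varies holomorphically and depends only on $P$. So there is a nowhere zero holomorphic function $\beta$, from an open set of $\NN$ to $\Lambda^*$, with
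$$\langle\beta(P),c(\Phi)\rangle=0$$
on an open set of $\cS^\circ$.

Fix a general $P$ here, let $S$ be the corresponding component, and define a linear map $\sigma:\Lambda\to T_P^*\NN=V$ by $\sigma(a)=d\langle\beta,a\rangle$. Differentiating our identity along $\cS^\circ$ gives
$$\pi^*\sigma(c(\Phi))=-\beta\circ dc.$$
The right hand side is nonzero and annihilates the $\xi_j$. So $\sigma$ is nonzero on the hyperplane $c(S)$, and by (\ref{ham})
\begin{equation}\label{syz}
df_j\big(\sigma(c(\Phi))\big)=0\quad\hbox{at every }\Phi\in S,\qquad j=1,\dots,N.
\end{equation}

Choose $a\in c(S)$ with $w=\sigma(a)\ne0$. Let $\Phi_0\in S$ be any point such that $a_0=c(\Phi_0)$ and $a$ are linearly independent. Such points are dense, since $\dim c(S)=\nu-3\ge2$. The inverse image of the line $\langle a,a_0\rangle$ under the finite map $\PP(S)\to\PP(c(S))$ contains an irreducible complete curve through $[\Phi_0]$. On its normalization write $c=sa+s_0a_0$, where $s$ and $s_0$ are sections of $\OO(d)$ without common zeros. Equation (\ref{syz}) becomes
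$$s\,df_j(w)+s_0\,df_j(\sigma(a_0))=0.$$
So $df_j(w)$ is divisible by $s_0$. But it is a polynomial of degree less than $d$, and therefore vanishes on the curve.

Thus $dh_\Phi(w)=0$ throughout $S$. This contradicts Lemma \ref{hartogs}, applied to the constant map $X=w$.
\end{proof}

\section{The Torelli theorem}
\subsection{The curve}
We need one more property of a general bundle. Let $D_x\subset Z$ be the divisor $c(x)=0$. As $P$ varies, these form a subscheme of $T^*\NN$ which, by Lemma \ref{local}, is smooth wherever $\Phi$ is everywhere regular. At its other points $c$ is zero or has a multiple zero, so by Lemma \ref{fibre} they form a set of dimension at most $(\nu-2)+(N-1)$. By generic smoothness, for general $P$,
\begin{equation}\label{sing}
\dim{\rm Sing}\,D_x\le\nu-3.
\end{equation}

This inequality, the generic smoothness of $S_x$, and the conclusions of Lemma \ref{corank} and Proposition \ref{key} are constructible conditions on $(P,x)$. They hold on a dense subset of each $\NN\times\{x\}$. So for general $P$ they hold for all but finitely many $x$.

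Fix such a $P$, satisfying also Corollary \ref{allx}. Let $P'$ be any very stable $G$-bundle on a curve $C'$ with $A(P')\cong A(P)$, and make the identifications (\ref{same}). We embed $C$ in $\PP(H^0(C,K^d)^*)$, and similarly $C'$.

\begin{prp}\label{curve}
The transpose of $\lambda$ maps $C'$ isomorphically onto $C$. With this identification, $S_x\subset S'_x$ as sets for general $x$.
\end{prp}
\begin{proof}
Take a general $x$. The polynomial $f(\Phi)=h_r(\Phi)(x)$ lies in $I=I'$, so $f=\sum a_jf'_j$ with $a_j$ homogeneous of degree $d-\deg f'_j$. The coefficients of the $f'_j$ of degree $d$ are constants, not all zero. The other $f'_j$ vanish on $Z$. Hence on $S_x$
$$\sum a_j\,df'_j=df=0.$$

Choose coordinates $q$ on the deformation space of $P'$, centred at $P'$, and let $H'_j(q,\Phi)$ be the Hamiltonians on its cotangent bundle. Each $\partial_qH'_j(0,\Phi)$ is a covector at $P'$, that is, an element of $V$. So
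$$X(\Phi)=\sum_j a_j(\Phi)\,\partial_qH'_j(0,\Phi)$$
is a polynomial map $V\to V$ of degree $d$. As the $H'_j$ Poisson commute, on $S_x$ we have
$$df'_k(X)=\sum_j a_j\,df'_k(\partial_qH'_j)=\sum_j a_j\,df'_j(\partial_qH'_k)=0.$$
At a point of $Z$ the $df_k$ and the $df'_k$ have the same span, namely that of the derivatives of all elements of $I$ of degree at most $d$. So $dh(X)=0$ on $S_x$, and Proposition \ref{key} gives $X=0$ there.

Thus $\sum a_j(\Phi)\,dH'_j$ vanishes in the base directions as well as the fibre directions, and each $\Phi\in S_x$ is a critical point of the second integrable system. By Lemma \ref{local} it is not everywhere regular as a Higgs field on $P'$. By (b) it lies in $S'_{x'}$ for some $x'\in C'$.

The polynomial $h'_r(\,\cdot\,)(x')$ is then critical at $\Phi$. Expanding it in terms of the $f_j$ gives a linear relation among the $df_j$ at $\Phi$, whose top degree part is the transpose of $\lambda$ applied to evaluation at $x'$. If $\Phi$ is general in a component of $S_x$, Lemma \ref{corank} shows that this is a multiple of evaluation at $x$. So $x'$ maps to $x$, and both assertions follow.
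\end{proof}

\subsection{The bundle}
Let $R=\C[\g]/(p_1,\dots,p_{r-1})$, let $\mathfrak j\subset R$ be the ideal of $Y$, and let $J$ be its lowest nonzero graded piece, of degree $e$. By (a) and (d), the derivatives of $p_r$ give nonzero elements of $\mathfrak j$, so $0<e<d$. Since $R^G=\C[p_r]$, the representation $J$ is non-trivial, and hence faithful. Write $J_P$ for the associated vector bundle. Evaluating Higgs fields gives a homomorphism
\begin{equation}\label{ev}
J_P\otimes K^{-e}\longrightarrow\C[Z]_e\otimes\OO_C,
\end{equation}
whose image at $x$ is the degree $e$ part of the ideal of $S_x$ in $Z$.

\begin{lem}\label{cm}
If a very stable bundle has $\dim S_x=\nu-3$, then $S_x$ is Cohen--Macaulay and (\ref{ev}) is injective at $x$.
\end{lem}
\begin{proof}
The equations in Section \ref{locus} cut out a subscheme of the expected dimension in $Y\times V$, which is Cohen--Macaulay. So they form a regular sequence there, and this gives the first statement. It also shows that
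$$0\to\mathfrak j\otimes\C[V]\to R\otimes\C[V]\to\C[Y]\otimes\C[V]\to0$$
remains exact modulo these equations. The middle term becomes $\C[Z]$, and the degree $e$ part of the first term is still $J$.
\end{proof}

\begin{thm}\label{main}
Let $G$ be a simple adjoint group and $C$ any curve of genus $g\ge2$, with $(G,g)\ne(PGL(2),2)$. Let $P$ be a general $G$-bundle on $C$ of any topological type, and $P'$ any very stable $G$-bundle on any curve $C'$ of genus at least $2$. Then $A(P)\cong A(P')$ if and only if there is an isomorphism $\varphi:C\to C'$ such that $\varphi^*\ad P'\cong\ad P$ as bundles of Lie algebras.
\end{thm}
\begin{proof}
The condition is clearly sufficient. Suppose that the algebras are isomorphic, and identify the curves by Proposition \ref{curve}.

By Corollary \ref{allx} and Lemma \ref{cm}, the map (\ref{ev}) embeds $J_P\otimes K^{-e}$ as a subbundle. For general $x$ the scheme $S_x$ is Cohen--Macaulay and generically smooth, hence reduced. As $S_x\subset S'_x$, the corresponding map for $P'$ takes values in this subbundle, and we obtain a homomorphism $J_{P'}\to J_P$.

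The divisor $D_x$ is also defined in $Z$ by $c'(x)=0$, so $S'_x\subset{\rm Sing}\,D_x$ by (d). By (\ref{sing}) and Lemma \ref{cm}, our homomorphism is injective at a general point. The two bundles have the same rank and degree zero, so $J_{P'}\cong J_P$.

For any fixed representation $W$, a general $P$ satisfies $H^0(C,W_P)=W^G$. By semicontinuity it suffices to check this for one bundle of each type, and it holds for a flat bundle whose holonomy is dense in the compact form of $G$. To obtain one, send the first pair of standard generators of $\pi_1(C)$ to generators of a dense subgroup. The second pair can then be chosen to give any topological type, because every element of the simply connected compact group is a commutator.

We impose this condition on $P$ for $W=\End(\End J)$. Now $\ad P'$ is a bundle of Lie subalgebras of $\End J_{P'}\cong\End J_P$, and is the image of a holomorphic projection. That projection must come from $W^G$. So $\ad P'$ is the bundle associated to $P$ and a $G$-invariant subalgebra $\g'\subset\End J$, with $\g'\cong\g$. The action of $G$ on $\g'$ is non-trivial because $H^0(C,\ad P')=0$. Its derivative $\g\to{\rm Der}\,\g'=\g'$ is therefore a $G$-equivariant isomorphism of Lie algebras, and $\ad P\cong\ad P'$.
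\end{proof}

\begin{corollary}
Let $E$ be a general vector bundle of rank $n\ge2$ and any degree on a curve $C$ of genus $g\ge2$, with $(n,g)\ne(2,2)$. A very stable bundle $E'$ of rank $n$ on $C'$ has the same multiplicity algebra if and only if $\varphi^*E'\cong E\otimes L$ or $E^*\otimes L$, for some isomorphism $\varphi:C\to C'$ and some line bundle $L$.
\end{corollary}

Since $C$ has finitely many automorphisms and $G$ finitely many outer automorphisms, the algebras on a fixed curve depend on exactly $(g-1)\dim G$ parameters.

\subsection{Rank two}\label{ranktwo}
For rank 2 bundles in genus 3, the corollary gives six parameters on every curve, hyperelliptic or not, and in both parities of the degree. The examples of \cite{H3,H4} show that neither restriction in Theorem \ref{main} can be dropped.

In genus 2 the algebra is given by a net of conics. It is constant in odd degree. In even degree the general one is determined by a smooth plane cubic and a point of order two. So there is at most one parameter, against three for the bundle.

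In genus 3, consider the bundles of \cite[\S4.5]{H4}, for which $\End_0E$ is a sum of three line bundles of order two. They are very stable on a generic curve, and the relations are
$$\xi_i^2=a_i\sum_j\xi_j\eta_j,\qquad\eta_i^2=b_i\sum_j\xi_j\eta_j,\qquad i=1,2,3.$$
Rescaling $(\xi_i,\eta_i)$ by $(t_i,t_i^{-1})$ leaves at most three parameters, whereas the curve has six. So these special algebras do not determine the curve.

\section{Arbitrary very stable vector bundles}
\subsection{A Clifford inequality}
In larger genus the curve can be recovered with no genericity assumption, from the quadratic relations alone. Let $E$ be any very stable bundle of rank $n\ge3$. Put $F=\End_0E$, $m=n^2-1$ and $\gamma=g-1$.

For a subsheaf $W\subset E$ of rank $k$, let $s(W)=k\deg E-n\deg W$. If $W$ is a subbundle, then $\Hom(E/W,W\otimes K)$ consists of nilpotent Higgs fields and so vanishes. As in \cite{La}, Riemann--Roch gives
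$$h^0(W^*\otimes E/W)=s(W)-k(n-k)\gamma.$$
Hence $s(W)\ge k(n-k)\gamma$ for every subsheaf. In the other direction, Hirschowitz's theorem (see \cite{CH}) says that for $0<k<n$, any bundle of rank $n$ has a subbundle of rank $k$ with $s(W)\le k(n-k)\gamma+n-1$.

Let $L$ be a line bundle of degree $\ell>0$. Suppose that a nonzero map $E\to E\otimes L$ has kernel $W$ of rank $j$ and image $W'\otimes L$. Then $n(n-j)\ell=s(W)+s(W')\ge2j(n-j)\gamma$, so that
\begin{equation}\label{tau}
j\le\tau,\qquad\hbox{where }\tau=\frac{n\ell}{2\gamma}.
\end{equation}
In particular, if $\tau<1$ the determinant has no non-trivial zero, and then
\begin{equation}\label{det}
h^0(\End E\otimes L)\le h^0(L^n).
\end{equation}

\begin{prp}\label{cliff}
If $0<\ell\le\gamma$ and $k=\lceil\tau\rceil$, then $2h^0(\End E\otimes L)\le kn\ell+2n-2$.
\end{prp}
\begin{proof}
Choose a subbundle $W$ of rank $k$ with $s(W)=k(n-k)\gamma+\delta$, where $0\le\delta\le n-1$. Let $a$ and $b$ be the dimensions of $\Hom(W,E\otimes L)$ and $\Hom(E\otimes L,W\otimes K)$. By Riemann--Roch,
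$$a-b=kn\ell-k^2\gamma+\delta.$$
If $b=0$ then $2a\le kn\ell+2\delta$, because $2k\gamma\ge n\ell$.

Suppose that $a,b>0$, and take nonzero $u:W\to E\otimes L$ and $v:E\otimes L\to W\otimes K$. By (\ref{tau}) applied to $KL^*$, the rank of $v$ is at least $\tau$, so $v$ is generically surjective. Thus $uv$ is a nonzero Higgs field of rank at most $k$. It is not nilpotent, so the first $k$ coefficients of its characteristic polynomial do not all vanish. These give $\sum_{i=1}^kh^0(K^i)=k^2\gamma+1$ sections of ample line bundles on $\PP^{a-1}\times\PP^{b-1}$ with no common zero. Hence $a+b\le k^2\gamma+2$, and $2a\le kn\ell+\delta+2$.

In all cases $2a\le kn\ell+2n-2$, and we are done if restriction from $\Hom(E,E\otimes L)$ to $W$ is injective. A nonzero map vanishing on $W$ gives equality in (\ref{tau}). Then $\delta=0$, and the image is $W'\otimes L$ for a subbundle $W'$ with $h^0(W'^*\otimes E/W')=0$. Such a subbundle is rigid, so it is the same for all these maps. They form a vector space whose nonzero elements are isomorphisms $E/W\to W'\otimes L$, and which therefore has dimension one. So in this case $2h^0(\End E\otimes L)\le2a+2\le kn\ell+4$, which suffices as $n\ge3$.
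\end{proof}

\subsection{Quadrics of small rank}
The quadratic relations are the forms $q_\alpha(\Phi)=\langle\alpha,{\rm tr}\,\Phi^2\rangle$ for $\alpha\in H^1(C,K^*)$. A point $x$ of the bicanonical curve gives a form which depends only on $\Phi(x)$, and so has rank at most $m$.

\begin{thm}\label{every}
Let $E$ be any very stable bundle of rank $n\ge3$ on a curve $C$ of genus $g\ge7$. The quadratic relations of rank at most $n^2-1$ form exactly the bicanonical curve in $\PP(H^1(C,K^*))$, so the multiplicity algebra determines $C$. If the gonality of $C$ exceeds $n$, the algebra also determines $\PP(E)$ up to finitely many possibilities.
\end{thm}
\begin{proof}
Suppose that $\alpha\ne0$ is not on the bicanonical curve, and let $0\to\OO\to U\to K\to0$ be the corresponding extension. Then $q_\alpha$ is the connecting map $H^0(C,F\otimes K)\to H^1(C,F)$, and its kernel is $H^0(C,F\otimes U)$.

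By Hirschowitz's bound in rank 2, the bundle $U$ has a line subbundle $M$ of degree at least $(g-2)/2$, hence at least $3$. Projecting to $K$ gives $M\cong K(-D)$ with $D$ effective, and $\alpha$ annihilates $H^0(C,K^2(-D))$. So $\deg D\ge2$.

Let $L=M$ if $\deg M\le\gamma$, and $L=\OO(D)$ otherwise. Its degree satisfies $2\le\ell\le\gamma$. The bundle $KL^*$ has a section, and if $\ell=2$ so does $L$. By Riemann--Roch,
$$\rk q_\alpha\ge m\gamma-h^0(F\otimes L)-h^0(F\otimes KL^*)=m\ell-2h^0(F\otimes L).$$
It is therefore enough to prove that
\begin{equation}\label{goal}
2h^0(F\otimes L)<m(\ell-1).
\end{equation}
By Proposition \ref{cliff} this holds whenever $n(k\ell+2)-2<(n^2-1)(\ell-1)$. We check this inequality using $\gamma\ge6$.
\begin{itemize}
\item If $\ell=2$, then $k\le\lceil n/6\rceil$. It suffices that $2k+2\le n$, which holds for $n\ge4$.
\item If $\ell=3$, then $k\le\lceil n/4\rceil$. It suffices that $3k+2<2n$, which holds for $n\ge3$.
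\item If $\ell\ge4$, then $k\le\lceil n/2\rceil$, so $kn<m$ and for given $k$ the worst case is $\ell=4$. It suffices that $4k+2<3n$, which holds unless $n=3$ and $k=2$.
\end{itemize}

Two cases remain, both with $n=3$ and $m=8$. If $\ell=2$, then (\ref{det}) and Clifford's theorem give
$$h^0(F\otimes L)\le h^0(L^3)-h^0(L)\le3.$$
If $k=2$, then $3\ell>2\gamma$. Since $KL^*$ has a section, $H^0(C,F\otimes L)$ has no nonzero nilpotent element, and so
$$h^0(F\otimes L)\le h^0(L^2)+h^0(L^3)\le(\ell+1)+(3\ell-\gamma)\le4\ell-5.$$
In both cases (\ref{goal}) holds, and the first statement is proved.

Now suppose that the gonality exceeds $n$, so in particular $n<2\gamma$. Then (\ref{det}) gives $h^0(\End E(x))\le h^0(\OO(nx))=1$ for every $x$. Thus $H^0(C,F(x))=0$ and $F\otimes K$ is globally generated. It is the quotient of $V\otimes\OO_C$ by the kernels of the forms $q_x$, so the algebra determines the vector bundle $F$.

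Finally, consider the variety of brackets in $\Hom(\Lambda^2F,F)$ which make each fibre a copy of $\mathfrak{sl}(n)$. A tangent vector to it is a fibrewise 2-cocycle. The homotopy in Whitehead's lemma is canonical, so this cocycle is the coboundary of a global endomorphism of $F$. The orbits of $\Aut F$ are therefore open, and so finite in number. Each determines $\PP(E)$ up to duality.
\end{proof}

\begin{remark}
We have not proved that every very stable bundle in large genus is itself determined, up to duality and twisting, by its algebra. Nor do we claim that the bound $g\ge7$ in Theorem \ref{every} is sharp.
\end{remark}

\end{document}
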